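\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{standing}[thm]{Standing Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\area}{\operatorname{area}}

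\title[Ergodicity on escaping sets]{Entire functions that are ergodic on their escaping sets and realization of nonsingular transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is a postsingularly finite entire function for which almost every point of the plane tends to infinity, and which is nevertheless ergodic, and even exact, with respect to area. There is also a hyperbolic entire function that is exact on a Julia set of positive area. This contrasts with McMullen's theorem that hyperbolic sine maps are not ergodic on their Julia sets.

More generally, we prove that every invertible nonsingular transformation of a standard probability space is the tail factor of an entire function acting on its escaping set. The function can be chosen to have two singular values and order $1/2$, the least possible order. We also find the growth threshold below which non-ergodicity is forced.
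\end{abstract}

\maketitle

\section{Introduction}

The \emph{escaping set} of a transcendental entire function $f$ is
\[ I(f):=\{z\in\C: f^n(z)\to\infty\}; \]
see \cite{BR} for a survey. If $f$ belongs to the \emph{Eremenko-Lyubich class} $\B$, i.e.\ if its set of singular values is bounded, then $I(f)$ is contained in the Julia set $J(f)$ \cite{EL}. McMullen \cite{Mc} discovered that $I(f)$ has positive area for $f(z)=\lambda\sin z$, and Aspenberg and Bergweiler \cite{AB} extended this to all $f\in\B$ that grow slowly enough. We are concerned with the action of $f$ on this set, from the point of view of Lebesgue measure.

\begin{defn}
Suppose that $I(f)$ has positive area. A Borel set $A\subset I(f)$ is \emph{invariant} if $f^{-1}(A)=A$. It is a \emph{tail set} if $f^{-n}(f^n(A))=A$ for all $n\geq0$, and \emph{wandering} if the sets $f^n(A)$, $n\geq 0$, are pairwise disjoint.

The function $f$ is \emph{ergodic} (resp.\ \emph{exact}) on $I(f)$ if every invariant set (resp.\ every tail set) has zero or full measure in $I(f)$.
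\end{defn}

Invariant sets are tail sets, so exactness implies ergodicity. The general picture is given by a theorem of Bock \cite{Bo}. For every transcendental entire function, at least one of the following holds.
\begin{enumerate}[(I)]
\item $J(f)=\C$, and for every set of positive area, almost every orbit enters that set infinitely often.
\item Almost every orbit in $J(f)$ accumulates only at $\infty$ and on the closure of the union of the singular orbits.
\end{enumerate}

In the classical examples of the second alternative, the dynamics is far from ergodic. Answering a question of Sullivan, Lyubich \cite{Ly} showed that $e^z$ is not ergodic, and McMullen \cite{Mc} proved that $\lambda\sin z$ is not ergodic on its Julia set. Chen, Jiang and Keen \cite{CJK} obtained a similar result for a class of meromorphic functions. Cui and Wang \cite{CuW} constructed ergodic exponential maps whose singular value escapes (see also \cite{CHW}), but the escaping set of an exponential map has zero area \cite{EL}. We know of no function in the literature that is ergodic on an escaping set of positive area. This raises the following question.

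\begin{question}\label{qu}
Suppose that $f\in\B$ and that $I(f)$ has positive area. Must $f$ fail to be ergodic on $I(f)$? Must $I(f)$ contain a wandering set of positive area?
\end{question}

Both answers are negative, even when the singular orbits are as simple as possible. Recall that $f$ is of \emph{disjoint type} if some bounded Jordan domain contains both its singular values and the image of its own closure. Such functions are hyperbolic.

\begin{thm}[Exact functions with escaping typical orbits]\label{thm:exact}
There are entire functions $g_1$ and $g_2$ of order $1/2$, each with two singular values, such that the following hold.
\begin{enumerate}[(a)]
\item $g_1$ is of disjoint type, $J(g_1)$ has positive area, and almost every point of $J(g_1)$ escapes.
\item $g_2$ maps both singular values to a repelling fixed point, $J(g_2)=\C$, and almost every point of $\C$ escapes.
\item Each $g_j$ is exact on $I(g_j)$, and $I(g_j)$ contains no wandering set of positive area.
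\end{enumerate}
\end{thm}

\subsection*{Prescribing the tail}
The map $f$ acts invertibly on its tail sets. Our main result says that this action is subject to no restriction at all. By a \emph{nonsingular automorphism} we mean a Borel bijection $T$ of a standard Borel probability space $(X,\mu)$ such that $T$ and $T^{-1}$ preserve null sets. The measure may have atoms.

\begin{defn}[Tail factor]\label{defn:tail}
We say that $T$ is the \emph{tail factor} of $f$ on $I(f)$ if there is a Borel map $\Pi$, from an invariant subset of full measure in $I(f)$ to $X$, such that
\begin{enumerate}[(a)]
\item $\Pi\circ f=T\circ\Pi$;
\item $\area(\Pi^{-1}(B))=0$ if and only if $\mu(B)=0$;
\item every tail set agrees, up to a null set, with $\Pi^{-1}(B)$ for some Borel set $B\subset X$.
\end{enumerate}
\end{defn}

By (a), all sets $\Pi^{-1}(B)$ are tail sets. So $\Pi$ identifies the two measure algebras.

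\begin{thm}[Realization of nonsingular automorphisms]\label{thm:main}
For every nonsingular automorphism $T$ there is an entire function $f$ of order $1/2$, with two critical values and no finite asymptotic values, that has the following property.

If $g=L_1\circ f\circ L_2$, with $L_1,L_2$ non-constant affine maps, then $I(g)$ has positive area and $T$ is the tail factor of $g$ on $I(g)$. Among these $g$ there are functions $g_1$ and $g_2$ as in Theorem \ref{thm:exact} (a) and (b).
\end{thm}

For example, a hyperbolic entire function can have any finite or countably infinite number of ergodic components on its Julia set, or be ergodic with an irrational rotation as its tail factor.

\subsection*{The growth threshold}
Put $E_0:=0$ and $E_{n+1}:=\exp(E_n)$, and let $M(r,f)$ denote the maximum modulus. The \emph{tracts} of $f\in\B$ are the components of $\{|f|>R\}$ for large $R$. If there are $N$ of them, then $\log\log M(r,f)\geq\frac N2\log r-O(1)$. Consider the condition
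\begin{equation}\label{eq:growth}
\log\log M(r,f)\leq\Bigl(\frac N2+\eps(r)\Bigr)\log r\qquad\text{for large }r.
\end{equation}
The method of \cite{AB} shows that $I(f)$ has positive area if $\sum\eps(E_n)<\infty$. Cui \cite{Cu} observed this, and proved that the area may vanish when the series diverges. The same series governs Question \ref{qu}.

\begin{thm}[Growth and non-ergodicity]\label{thm:threshold}
Let $\eps:[0,\infty)\to(0,\infty)$ be non-increasing, with $\eps(r)\to0$ as $r\to\infty$.
\begin{enumerate}[(a)]
\item Suppose that $\sum\eps(E_n)<\infty$, and that $f\in\B$ has $N$ tracts and satisfies \eqref{eq:growth}. Then $I(f)$ contains a wandering set of positive area, and infinitely many disjoint invariant sets of positive area.
\item Suppose that $\sum\eps(E_n)=\infty$, and that $\eps(E_n)\geq2^{-n}$ for large $n$. Then the function $f$ in Theorem \ref{thm:main} can be chosen to have one tract and to satisfy \eqref{eq:growth} with $N=1$.
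\end{enumerate}
\end{thm}

The lower bound in (b) is a regularity condition: it can be enforced without changing the convergence of the series.

\subsection*{Some remarks about the proof}
For a sine map, $\log|f^{n+1}(z)|$ is typically an exponential of $\log|f^n(z)|$. A typical orbit therefore behaves like a perfect clock, and its phase is a non-constant invariant function.

To stop the clock, we use a tract made of a channel and a row of small chambers. Each chamber is joined to the channel by a gate, whose width controls the size of $f$ in the chamber. This device, and the simultaneous choice of all gates by a topological argument, are due to Rempe-Gillen \cite[Section 7]{Re}, who used them to obtain full hyperbolic dimension. We pass from the tract to an entire function by Bishop's quasiconformal folding \cite{Bi}.

A typical orbit enters the chambers infinitely often, and each visit delays it by one step. These delays erase the phase. The chambers also decide where the orbit goes next, which lets us simulate a Markov chain whose tail is $T$. The realization of group actions as boundaries of Markov chains goes back to Connes and Woods \cite{CW} and to Adams, Elliott and Giordano \cite{AEG}. We need a chain of a special form, and construct it directly.

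\subsection*{Structure of the article}
In Section \ref{sec:modulus} we construct entire functions whose modulus is prescribed in the chambers. Section \ref{sec:density} contains two distortion lemmas for the class $\B$, and Section \ref{sec:chain} constructs the Markov chain. These three sections are independent of each other. They are combined in Section \ref{sec:realization} to prove Theorems \ref{thm:main} and \ref{thm:threshold} (b). The remaining statements are proved in Section \ref{sec:further}.

\subsection*{Basic notation}
We write $\HH$ for the right half plane, $D(z,r)$ for Euclidean disks, and $\dens(A,Q):=\area(A\cap Q)/\area(Q)$. The hyperbolic metric is normalized to have density $1/\re z$ on $\HH$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Define an increasing function $\sigma$ on $[0,\infty)$ by $\sigma(x)=x$ on $[0,1]$ and $\sigma(e^x)=\sigma(x)+1$. Thus $\sigma(E_m)=m$. We call $\lfloor\sigma(x)\rfloor$ the \emph{height} of $x$. We have $\sigma'(x)\leq1/(x\log x)$ for $x\geq e$. Set $\delta_m:=1/E_{m-4}$ for $m\geq5$. If $K>1$ is fixed and $x$ is sufficiently large, of height $m$, then
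\begin{align}
e^{x/K}\leq x'\leq e^{Kx}&\ \Longrightarrow\ |\sigma(x')-\sigma(x)-1|\leq\delta_m,\label{eq:s1}\\
\sqrt x\leq x'\leq\exp((\log x)^3)&\ \Longrightarrow\ |\sigma(x')-\sigma(x)|\leq\delta_m.\label{eq:s2}
\end{align}
Indeed, take one logarithm of $x'$ in the first case, and two logarithms of $x$ and $x'$ in the second, and use the bound on $\sigma'$.

\section{Entire functions with prescribed modulus}\label{sec:modulus}

\begin{standing}[Chambers]\label{ass}
The integer $k_0$ exceeds a suitable absolute constant. The function $\eta:[k_0,\infty)\to\{2^{-3},2^{-4},\dots\}$ is non-increasing, is constant on $[k,k+1)$ for each integer $k\geq k_0$, and satisfies $\eta(x)\geq1/\log x$.

For each such $k$, tile the two rectangles
\[ \{k\leq\re z\leq k+1,\ \pi-\eta(k)\leq\pm\im z\leq\pi\} \]
by squares of side $\eta(k)$. Their interiors are the \emph{chambers}. The \emph{channel} $U$ is the strip $\{|\im z|<\pi\}$ with the closed chambers removed. A chamber $R$ has side length $\eta_R$ and center $c_R$, and $x_R:=\re c_R$. Its \emph{inner side} is the one nearest to $\R$; the midpoint of this side is $b_R$.

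We are given numbers $P_R$, equal for complex conjugate chambers, with
\begin{equation}\label{eq:range}
\exp((\log x_R)^3)\leq P_R\leq\exp(x_R/4).
\end{equation}
\end{standing}

\begin{thm}[Prescribed modulus]\label{thm:modulus}
There are an entire function $f$ with one tract, with critical values $\pm1$ and no finite asymptotic values, and constants $\Lambda,C\geq1$, such that $v(z):=\log|f(e^z)|$ satisfies the following when $x=\re z$ is sufficiently large.
\begin{enumerate}[(a)]
\item If $z\in U$ and $\dist(z,\partial U)\geq1/x$, then $v(z)\geq e^{x/3}$.
\item If $z\in R$ and $\dist(z,\partial R)\geq1/x$, then $x^{-C}\leq v(z)/P_R\leq x^C$.
\item If $|z-c_R|\leq\eta_R/100$, then $|v(z)/(\Lambda P_R)-1|\leq1/20$.
\item $v(z)\leq C\exp\bigl(x/2+\int_{k_0}^x\eta(s)\,ds\bigr)$.
\end{enumerate}
Moreover, $|f|\leq1$ on a curve to $\infty$ along which the argument tends to $\pi$.
\end{thm}

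The following lemma will give upper bounds close to the boundary of a tract.

\begin{lem}[Bounds near the boundary]\label{lem:thin}
Let $\Psi:\Omega\to\HH$ be a conformal isomorphism with $\dist(\Psi^{-1}(s),\partial\Omega)\geq1$ for all large real $s$. Let $\psi:\C\to\R$ be $1$-Lipschitz. If $\log\re\Psi(z)\leq\psi(z)$ whenever $\dist(z,\partial\Omega)\geq1/2$, then this inequality holds throughout $\Omega$.
\end{lem}
\begin{proof}
Let $z\in\Omega$ and $z(s):=\Psi^{-1}(\Psi(z)+s)$. The hyperbolic distance between $\Psi(z)+s$ and $s$ tends to zero as $s\to\infty$. By Koebe's theorem, there is hence a first $s\geq0$ with $\dist(z(s),\partial\Omega)\geq1/2$. Before this time, the hyperbolic density of $\Omega$ along the curve is at least $1$. So
\[ \log\re\Psi(z(s))-\log\re\Psi(z)\geq|z(s)-z|\geq\psi(z(s))-\psi(z), \]
since the left-hand side is the hyperbolic length of the curve.
\end{proof}

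\subsection*{The tract and the choice of gates}
Let $t=(t_R)$ be a family of numbers in $[0,1]$, equal for conjugate chambers. The \emph{gate} of $R$ is the open segment of the inner side with midpoint $b_R$ and length $d_R:=t_R\eta_R/2$. Let $V_t$ be the union of $U$ with all chambers that have $t_R>0$ and with their gates. This domain is simply connected and symmetric.

Let $F=F_t:V_t\to\HH$ be the conformal isomorphism with $F(0)=1$ and $F'(0)>0$. It maps $\R$ increasingly onto $(0,\infty)$. The function $u=u_t:=\re F$ tends to zero at every finite boundary point.

\begin{lem}[Uniform estimates]\label{lem:est}
The following hold for all $t$, and all $R$ with $t_R>0$, with an absolute constant $C$.
\begin{enumerate}[(a)]
\item $1/2\leq(\log F)'\leq1$ on $\R$, and $\log F(x)\leq x/2+\int_{k_0}^x\eta+O(1)$ as $x\to\infty$.
\item If $z\in U$ and $d=\dist(z,\partial U)$, then $(d/C)^C\leq u(z)/F(\re z)\leq(C/d)^C$. If $z\in R$ and $d=\dist(z,\partial R)$, the same bounds hold for $u(z)/u(c_R)$.
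\item $u(z)\leq CF(\re z)$ for all $z\in V_t$.
\item $u(c_R)\leq Cd_RF(x_R)/\eta_R$.
\end{enumerate}
\end{lem}
\begin{proof}
On $\R$, the function $(\log F)'$ is the hyperbolic density of $V_t$. Comparing with the strips of half-width $\pi$ and $\pi-1/8$ gives the first claim. For $x\geq2k_0$, the domain contains the half-strip $\{\re z>x/2,\ |\im z|<h\}$, where $h=\pi-\eta(x/2)$. Hence
\[ (\log F)'(x)\leq\frac{\pi}{2h}\coth\frac{\pi x}{4h}\leq\frac12+\frac{\eta(x/2)}6+Ce^{-x/2}, \]
and integration yields (a).

From $z\in U$, follow a segment of slope $\pm1$ to the real axis, going right if $\re z\geq k_0$ and left otherwise. As $\eta$ is non-increasing, the distance to $\partial U$ at arc length $s$ is at least $c(d+s)$. Harnack's inequality and (a) give the first part of (b). For the second, use the segment from $z$ to $c_R$.

A point with $\dist(z,\partial V_t)\geq1/2$ lies in $U$, at distance at least $1/4$ from $\partial U$. So (c) follows from (b) and Lemma \ref{lem:thin}, with $\psi(z)=\log F(\re z)+C$. Finally, $u$ vanishes on $\partial R$ off the gate, and the gate has harmonic measure at most $Cd_R/\eta_R$ in $R$, seen from $c_R$. This gives (d).
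\end{proof}

The next lemma is a version of the parameter selection in \cite[Section 7]{Re}.

\begin{lem}[Choice of gates]\label{lem:gates}
There is $t$ such that $t_R>0$ and $u_t(c_R)=P_R$ for all $R$.
\end{lem}
\begin{proof}
Set $y_R(t):=u_t(c_R)$ if $t_R>0$, and $y_R(t):=0$ otherwise. If $t^n\to t$ coordinatewise, then $V_{t^n}\to V_t$ in the sense of Carath\'eodory, with base point $0$. So $y_R$ is continuous in the product topology at points with $t_R>0$. It is also continuous where $t_R=0$, since $y_R(t)\leq Ct_Re^{x_R}$ by Lemma \ref{lem:est}.

If $t_R=1$, then Harnack's inequality across the gate and Lemma \ref{lem:est} give
\[ y_R(t)\geq(\eta_R/C)^CF(x_R)\geq(C\log x_R)^{-C}e^{x_R/2}>P_R, \]
as $k_0$ is large. Consider the continuous self-map of the Hilbert cube that replaces each $t_R$ by the point of $[0,1]$ nearest to $t_R+P_R-y_R(t)$. By the Schauder--Tychonoff theorem it has a fixed point. There, $t_R=0$ is impossible because $P_R>0$, and $t_R=1$ is impossible by the above estimate. Hence $y_R(t)=P_R$ for all $R$.
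\end{proof}

We fix this $t$ and write $V:=V_t$.

\subsection*{Folding}
A locally finite plane tree $\Gamma$ has \emph{bounded geometry} if
\begin{itemize}
\item its edges are $C^2$ with uniform bounds, and the angles between adjacent edges are bounded away from zero;
\item adjacent edges have uniformly comparable lengths;
\item $\diam(e)/\dist(e,e')$ is uniformly bounded for non-adjacent edges $e,e'$.
\end{itemize}
Let $\Gamma(r)$ be the union over all edges $e$ of the sets $\{z:\dist(z,e)<r\diam(e)\}$. We need Bishop's theorem in the case of a single complementary component.

\begin{thm}[Quasiconformal folding \cite{Bi}]\label{thm:folding}
Let $\Gamma$ be an unbounded tree of bounded geometry, and let $\tau:\C\setminus\Gamma\to\HH$ be a conformal isomorphism with $\tau^{-1}(\infty)=\infty$. Suppose that both sides of every edge correspond under $\tau$ to intervals of length at least $\pi$.

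Then there are $r_0>0$, a quasiconformal map $\varphi:\C\to\C$ and an entire function $f$ such that $f\circ\varphi=\cosh\circ\tau$ outside $\Gamma(r_0)$. The only critical values of $f$ are $\pm1$, and $f$ has no finite asymptotic values. Moreover, $(f\circ\varphi)^{-1}([-1,1])$ is a tree obtained from $\Gamma$ by attaching finite trees.
\end{thm}

This is \cite[Theorem 1.1]{Bi}. The last sentence is part of the construction given there, where this tree is called $T'$.

The set $\Gamma:=\C\setminus\exp(V)$ is a tree. It consists of $(-\infty,0]$ and the images of the chamber walls, with the gates removed. Put $\lambda_0(x):=\exp(-(\log\max(x,k_0))^2)$.

\begin{lem}[Subdivision of the tree]\label{lem:tree}
One can choose vertices on $\Gamma$ and $\Lambda\geq1$ so that Theorem \ref{thm:folding} applies with $\tau(e^z):=\Lambda F(z)$, and so that every edge other than $[-1,0]$ is the exponential of a segment of length $O(\lambda_0(x))$, where $x$ is the real part of its midpoint.
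\end{lem}
\begin{proof}
We take $[-1,0]$ as one edge, and describe the others in the cylinder $\C/2\pi i\Z$. Cut $\partial V\cap\{\re z\geq0\}$ at its corners and branch points into horizontal and vertical segments. Near real part $x\geq k_0$, their lengths are at least $c/\log x$. So is the distance between two disjoint segments, unless they lie on either side of one gate. (Here we use that the side lengths are powers of two.) This is much larger than $\lambda_0(x)$.

The function
\[ \lambda(z):=\min\Bigl(\lambda_0(\re z),\ \inf_R\frac{d_R+|z-b_R|}{100}\Bigr) \]
is positive and $\frac1{100}$-Lipschitz. Cut each segment into edges $e$ with $1\leq\int_e|dz|/\lambda\leq2$. The length $|e|$ then lies between $\lambda(z)/2$ and $3\lambda(z)$ for all $z\in e$.

A disk $D(z,10\lambda(z))$ cannot meet the segments on both sides of a gate. Otherwise it would contain the gate, and $d_R+|z-b_R|\leq30\lambda(z)$, contrary to the definition of $\lambda$. So the segments meeting such a disk have a common endpoint. Since $\exp$ has bounded distortion on disks of radius $1$, it follows that $\Gamma$ has bounded geometry.

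Consider a side of an edge $e$ with midpoint $z$, and let $w$ be the point at distance $|e|/10$ from $z$ in the normal direction on that side. The half-disk with diameter $e$ on that side lies in $U$ or in a chamber. So the side has harmonic measure at least $c$ in $V$, seen from $w$, and its image under $F$ has length at least $cu(w)$. We claim that $u(w)\to\infty$ as $\re z\to\infty$. The lemma then follows on choosing $\Lambda$ large enough for the finitely many remaining edges.

If $\lambda(z)=\lambda_0(\re z)$, then $u(w)\geq(\lambda(z)/C)^C\exp(c(\log\re z)^3)$ by Lemma \ref{lem:est} (b) and \eqref{eq:range}, and the claim holds.

Otherwise $z$ lies on the inner side of a chamber $R$, and $100\lambda(z)=d_R+|z-b_R|$. Thus $d_R\leq C|e|$, and $|w-\zeta|\leq C|e|$ for all $\zeta$ in the gate. Also $|e|/\eta_R$ is as small as we like when $\re z$ is large. There are two cases.

If $w\in U$, apply Harnack's inequality in the disk of radius $\eta_R/4$ in $U$ that touches the inner side at $z$. With Lemma \ref{lem:est} (b) and (d), we get
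\[ u(w)\geq c\,\frac{|e|}{\eta_R}\,(\eta_R/C)^CF(x_R)\geq c\,(\eta_R/C)^CP_R. \]

If $w\in R$, write $u|_R$ as the Poisson integral of its values on the gate. For $\zeta$ in the gate, the Poisson kernel of $R$ at $(w,\zeta)$ is at least $c/|e|$, by comparison with the half-disk of radius $\eta_R/4$ about $\zeta$. At $(c_R,\zeta)$ it is at most $C/\eta_R$, by comparison with a half plane. Hence $u(w)\geq cu(c_R)=cP_R$.

In both cases $u(w)\to\infty$ by \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
Let $f$ and $\varphi$ be given by Theorem \ref{thm:folding}, normalized so that $\varphi(0)=0$. Lift $\varphi$ by $\exp$ to a quasiconformal map $\Phi$ of $\C$, which commutes with translation by $2\pi i$. Let $Y$ be the closure of $\exp^{-1}(\Gamma(r_0))$. Then $\Phi$ is conformal outside $Y$, and
\begin{equation}\label{eq:cosh}
f(e^{\Phi(z)})=\cosh(\Lambda F(z))\qquad(z\in V\setminus Y).
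\end{equation}

\smallskip\noindent\emph{Claim.} There is $a\in\C$ such that $\Phi(z)=z+a+O(x^{-2})$ as $x=\re z\to\infty$.

\smallskip
This is a form of the Teichm\"uller--Wittich--Belinskii theorem; we give the proof. Let $S_k:=[k,k+1]\times[-\pi,\pi]$. The length of $\partial V\cap S_k$ is bounded, so $\area(Y\cap S_k)=O(\lambda_0(k))$. This decays faster than any power of $k$.

The maps $\Phi(\cdot+k)-\Phi(k)$ are uniformly quasiconformal and fix $0$ and $2\pi i$. They are therefore locally uniformly bounded. By Bojarski's higher integrability theorem (see \cite{AIM}), their derivatives are locally bounded in $L^q$ for some $q>2$. Fix $p\in(2,q)$. H\"older's inequality gives $\|\Phi_{\bar z}\|_{L^p(S_k)}=O(k^{-3})$. Put
\[ W(z):=\frac1\pi\sum_{k\geq0}\int_{S_k}\frac{\Phi_{\bar\zeta}(\zeta)}{e^{z-\zeta}-1}\,dA(\zeta). \]
The terms with $k\leq x/2$ contribute $O(e^{-x/2})$. The others contribute $O(x^{-2})$, again by H\"older's inequality. On $\HH$, the function $\Phi(z)-z-W(z)$ is holomorphic, $2\pi i$-periodic, and $O(x)$ as $x\to\infty$. As a function of $e^{-z}$ it has a removable singularity at $0$, which proves the claim.

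\smallskip
After rescaling $f$ and $\varphi$, we may assume that $a=0$. Let $z$ be as in (a), (b) or (c). Then $z':=\Phi^{-1}(z)=z+O(x^{-2})$ lies in the same chamber, or in the channel, at distance at least $1/(2x)$ from its boundary. In particular $z'\notin Y$. By Lemma \ref{lem:est} (b), $u(z')$ is large, so $v(z)=\Lambda u(z')+O(1)$ by \eqref{eq:cosh}. Now (a) and (b) follow from Lemmas \ref{lem:est} and \ref{lem:gates}. Part (c) follows from Harnack's inequality in $D(c_R,\eta_R/2)$, since $51/49<1+1/20$. The curve in the final statement is $\varphi((-\infty,0])$.

It remains to prove (d). By the last part of Theorem \ref{thm:folding}, $\C\setminus f^{-1}([-1,1])$ is a simply connected domain contained in $\varphi(\C\setminus\Gamma)$. Let $\Omega\subset\Phi(V)$ be a component of its preimage under $\exp$. Then $f\circ\exp:\Omega\to\C\setminus[-1,1]$ is a universal covering. So it equals $\cosh\circ\Psi$ for a conformal isomorphism $\Psi:\Omega\to\HH$, and $f$ has one tract. We may take $\Psi(\Phi(x))=\Lambda F(x)$ for large real $x$.

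If $z\in\Omega$ has large real part and $\dist(z,\partial\Omega)\geq1/2$, then $\Phi^{-1}(z)\in V\setminus Y$. Hence $\re\Psi(z)\leq CF(\re z)$ by \eqref{eq:cosh} and Lemma \ref{lem:est}. Also, $\re\Psi$ is bounded on the part of $\Omega$ in any left half plane, because $f$ is locally bounded. By (a), Lemma \ref{lem:thin} applies, and gives $\re\Psi(z)\leq CF(\max(\re z,0))$ on $\Omega$. Now $v\leq\re\Psi$ on $\Omega$, and $v\leq0$ outside the translates of $\Omega$. So (d) follows from Lemma \ref{lem:est} (a).
\end{proof}

\section{Distortion and density}\label{sec:density}

The arguments in this section are of a standard kind; compare \cite{Mc,AB}. Let $g\in\B$. By \cite[Section 2]{EL}, for large $R_0$ there is a $2\pi i$-periodic holomorphic function $G$ on $\{z:\log|g(e^z)|>R_0\}$ with $\exp\circ G=g\circ\exp$. It maps each component of its domain conformally onto $\{\re z>R_0\}$, and
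\begin{equation}\label{eq:EL}
|G'(z)|\geq(\re G(z)-R_0)/4\pi.
\end{equation}

Fix $R_1\gg R_0$. Suppose that $z_0,\dots,z_n$ is an orbit of $G$ with real parts at least $R_1$. By \eqref{eq:EL}, the branch of $G^{-1}$ with $z_{j+1}\mapsto z_j$ maps $D(z_{j+1},\frac34\re z_{j+1})$ into $D(z_j,24\pi)$, and contracts it by a factor of at least two. Consequently:
\begin{equation}\label{eq:pullback}
\begin{gathered}
\text{the branch of $G^{-n}$ with $z_n\mapsto z_0$ is univalent on $D(z_n,\tfrac34\re z_n)$,}\\
\text{and its image has diameter $O(2^{-n})$.}
\end{gathered}
\end{equation}

We use two partitions of a right half plane into \emph{boxes}
\[ Q=[x,x+\ell)\times[2\pi\ell k,2\pi\ell(k+1)),\qquad k\in\Z,\quad x\in\ell\Z. \]
In the \emph{fine grid}, $\ell=2^j$ for $4^j\leq x<4^{j+1}$. In the \emph{coarse grid}, $\ell=2^{j-5}$ for $2^j\leq x<2^{j+1}$. We write $x=x(Q)$ and $\ell=\ell(Q)$, and consider only boxes with $x(Q)\geq R_1$. The interval $[x,x+\ell)$ is the \emph{column} of $Q$. The box containing $z$ is denoted by $Q(z)$.

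A \emph{tile} of $Q$ is a subset of $Q$ that is the image of a box $Q'$ under a branch of $G^{-1}$. Distinct tiles are disjoint. By \eqref{eq:EL}, any such image of $Q'$ has diameter $O(\ell(Q')/x(Q'))$.

\begin{lem}[Conditional distribution]\label{lem:uniform}
Let $Q_0,\dots,Q_n$ be boxes of one grid, and let $Y_j$ be a tile of $Q_j$ with $G(Y_j)=Q_{j+1}$ for $j<n$. Choose $z$ uniformly in $Q_0$, and condition on the event that $G^j(z)\in Y_j$ for all $j<n$. Then $G^n(z)$ has density
\[ \exp\bigl(O(\ell(Q_n)/x(Q_n))\bigr) \]
with respect to normalized area on $Q_n$.
\end{lem}
\begin{proof}
The event is the image of $Q_n$ under a branch of $G^{-n}$. Apply \eqref{eq:pullback} and Koebe's distortion theorem.
\end{proof}

For $w\in I(g)$ and large $n$, put $z_n(w):=G(\log g^{n-1}(w))$. This is a well-defined logarithm of $g^n(w)$, and $z_{n+1}=G(z_n)$. For a tail set $A$, let $A_n:=\exp^{-1}(g^n(A))$. Let $a_n(P)$ be the density of $A_n$ in the rectangle $[P,\frac{11}{10}P]\times[0,2\pi]$.

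\begin{lem}[Tail sets have extreme densities]\label{lem:density}
Let $A$ be a tail set. For almost every $w\in I(g)$, with $z_n=z_n(w)$, we have
\[ \dens(A_n,Q(z_n))\to1_A(w)\qquad\text{and}\qquad a_n(P)\to1_A(w) \]
as $n\to\infty$. The second limit is uniform over all $P$ with $|\re z_n/P-1|\leq1/10$.
\end{lem}
\begin{proof}
Preimages of null sets under $g$ are null. So for almost every $w$ and all large $k$, the set $A_k$ has Lebesgue density $1_A(w)$ at $z_k$. Since $A$ is a tail set, a point $z$ belongs to $A_k$ if and only if $G^{n-k}(z)$, when defined, belongs to $A_n$; at most countably many points are exceptions. By \eqref{eq:pullback} and Koebe's theorem,
\[ \dens(A_n,D(z_n,r))\to1_A(w)\quad\text{uniformly for }0<r\leq\tfrac12\re z_n. \]
Each of the rectangles $Q(z_n)$ and $[P,\frac{11}{10}P]\times[\im z_n,\im z_n+2\pi\lfloor P/100\rfloor]$ occupies a definite proportion of such a disk. Since $A_n$ is $2\pi i$-periodic, its density in the second rectangle is $a_n(P)$.
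\end{proof}

\section{A Markov chain with prescribed tail}\label{sec:chain}

Fix a nonsingular automorphism $T$ of $(X,\mu)$, and numbers $p_m\in(0,1/2]$ with $\sum p_m=\infty$. Set $\kappa:=\pi/10^4$.

Replacing $\mu$ by the equivalent measure $\frac13\sum_{n\in\Z}2^{-|n|}T^n_*\mu$, we may assume that $\rho:=dT_*\mu/d\mu$ takes values in $[1/2,2]$. Choose a sequence of Borel sets that separates the points of $X$. Let $\QQ_h$ be the partition generated by the first $h$ of these sets and by the function $\lfloor2^h\log\rho\rfloor$. Define
\[ \PP_h:=\bigvee_{j=0}^{3h}T^j\QQ_h, \]
and write $\PP_h(\xi)$ for the cell containing $\xi$. These partitions have the following properties.
\begin{enumerate}[(P1)]
\item $\#\PP_h\leq2^{(2h+1)(3h+1)}\leq e^{9h^2}$.
\item $\PP_m$ refines $T^j\PP_h$ whenever $0\leq j\leq3(m-h)$.
\item For $0\leq n\leq3h$, the logarithm of $dT^n_*\mu/d\mu=\prod_{j<n}\rho\circ T^{-j}$ oscillates by at most $3h2^{-h}$ on each cell of $\PP_h$.
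\end{enumerate}

\begin{defn}[The chain]\label{defn:chain}
A \emph{state} is a triple $s=(m,h,\Delta)$, where $m\geq h\geq10$ and $\Delta\in\PP_h$ has positive measure. Its \emph{height} is $m$. It is \emph{fresh} if $m=h$, and \emph{old} otherwise.

From a fresh state there is one \emph{move}, to $(m+1,h,\Delta)$. From an old state there is a move to $(m+1,h,\Delta)$, of probability $1-p_m$. In addition, put $j:=m-h+1$. For every $\Delta'\in\PP_m$ of positive measure with $\Delta'\subset T^j\Delta$, let
\[ q_s(\Delta'):=\mu(T^{-j}\Delta')/\mu(\Delta). \]
There are two moves from the old state $s$ to the fresh state $(m,m,\Delta')$: a \emph{marked} move of probability $\kappa p_mq_s(\Delta')$, and an unmarked move of probability $(1-\kappa)p_mq_s(\Delta')$.
\end{defn}

By (P2), the numbers $q_s(\Delta')$ sum to one. Note that $j$ is the number of moves from the fresh state $(h,h,\Delta)$ to $(m,m,\Delta')$.

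A \emph{path} is a sequence $\gamma=(\gamma_n)_{n\geq n_0}$ of consecutive moves, with any initial time $n_0\geq0$. We write $s_n$ for the state at which $\gamma_n$ starts. A function of paths is a \emph{tail function} if it is unchanged when an initial segment is deleted, the remaining moves keeping their indices.

A point $\xi\in X$ is a \emph{label} of $\gamma$ if $s_n$ is fresh infinitely often, and if $T^n\xi\in\Delta$ for all large $n$ such that $s_n=(h,h,\Delta)$ is fresh. A path spends at most two steps at each height, so $n\leq3h$ for all large such $n$. Then $\Delta$ determines the cell of $\xi$ in $\QQ_h$. Hence the label is unique if it exists. It is a tail function, and is Borel by the Lusin--Souslin theorem.

\begin{prop}[The tail of the chain]\label{prop:chain}\mbox{}
\begin{enumerate}[(a)]
\item For every initial state and time, almost every path has infinitely many marked moves and has a label. The distribution of the label is absolutely continuous with respect to $\mu$.
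\item If $\mu(B)>0$, there are fresh states of arbitrarily large height from which, starting at time $0$, the label lies in $B$ with probability at least $1/2$.
\item For every bounded Borel tail function $\chi$, there is a Borel function $b:X\to\R$ such that, for every initial state and time, almost surely $\chi(\gamma)=b(\xi)$, where $\xi$ is the label of $\gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
As $\sum p_m=\infty$, almost every path reaches a fresh state. So it suffices to consider fresh initial states. We first describe a second way of generating paths.

Discard an invariant null set, so that all remaining points lie only in cells of positive measure. Let $\omega_m,\omega'_m\in\{0,1\}$ be independent random variables, equal to $1$ with probability $p_m$ and $\kappa$ respectively. Given $\xi\in X$, $h\geq10$ and $n\geq0$, put
\[ n_h:=n,\qquad n_m:=n_{m-1}+1+\omega_m\quad(m>h). \]
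Let $\gamma(\xi,h,n)$ be the random path that starts from $(h,h,\PP_h(T^n\xi))$ at time $n$ and behaves as follows. It visits a fresh state of height $m>h$ exactly when $\omega_m=1$. This state is $(m,m,\PP_m(T^{n_m}\xi))$, it is visited at time $n_m$, and the move into it is marked if $\omega'_m=1$. Almost surely, this path has infinitely many marked moves and has label $\xi$.

\smallskip\noindent\emph{Claim.} Let $(h,h,\Delta_0)$ be fresh. Choose $\xi$, independently of the $\omega_m,\omega'_m$, so that $\xi':=T^n\xi$ has law $\mu(\,\cdot\,|\Delta_0)$. Then the law of $\gamma(\xi,h,n)$ is equivalent to that of the chain started from $(h,h,\Delta_0)$ at time $n$. The absolute value of the logarithm of the density is at most $\sum_{k\geq h}3k2^{-k}$.

\smallskip
The heights and marks have the same law in both processes. Fix them, and suppose that the fresh state $(k,k,\Delta)$ is visited at time $n+t$, where necessarily $t\leq2(k-h)$. By (P2), the information about $\xi'$ contained in the path so far is exactly that $T^t\xi'\in\Delta$. If the next fresh state comes $j$ moves later, the conditional probability that its cell is $\Delta'$ is thus
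\[ T^t_*\mu(T^{-j}\Delta')/T^t_*\mu(\Delta). \]
By (P3), this differs from the corresponding probability for the chain by a factor of at most $\exp(3k2^{-k})$. Each $k$ occurs at most once. So the bound holds for cylinder sets, and hence for all Borel sets. This proves the claim.

\smallskip
Part (a) follows at once. The partitions $\PP_h$ increase and separate points. By martingale convergence, for every large $h$ there is a cell $\Delta_0\in\PP_h$ with $\mu(B|\Delta_0)\geq3/4$. So (b) also follows from the claim.

For (c) we use a classical coupling argument; compare \cite{Or}. Fix $\xi$, and let $b(\xi,h,n)$ be the expectation of $\chi(\gamma(\xi,h,n))$. Run the sequences $(n_m)$ for two choices of $(h,n)$ independently. Their difference changes at step $m$ by $+1$ or $-1$, each with probability $p_m(1-p_m)$, and is otherwise unchanged. As $\sum p_m(1-p_m)=\infty$, it performs infinitely many steps of a simple random walk, and so reaches zero almost surely. From then on, use the same variables $\omega_m,\omega'_m$ for both. The two paths then eventually coincide. Hence $b(\xi,h,n)=:b(\xi)$ is independent of $(h,n)$.

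The conditional expectation of $\chi(\gamma(\xi,h,n))$, given the variables with index at most $m$, is $b(\xi,m,n_m)=b(\xi)$. Letting $m\to\infty$, we obtain $\chi(\gamma(\xi,h,n))=b(\xi)$ almost surely. The function $b$ is Borel by Fubini's theorem, and (c) follows from the claim.
\end{proof}

\section{Realization of the chain}\label{sec:realization}

We now prove Theorems \ref{thm:main} and \ref{thm:threshold} (b) together. Let $\eps$ be as in the latter; for the former one may take $\eps=1/(1+\sigma)$. We use the fine grid throughout this section.

\subsection*{Idea of the construction}
We encode the state $(m,h,\Delta)$ in the value of $\sigma(\log|z|)$. The integer part records $m$, and the fractional part records $(h,\Delta)$. By \eqref{eq:s1}, a passage through the channel increases the integer part by one and almost preserves the fractional part. The other moves are made by the chambers.

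\subsection*{Choice of parameters}
Let $\eta_m$ be the largest element of $\{2^{-3},2^{-4},\dots\}$ that does not exceed $\eps(E_{m+3})/2$. Then $\eta_m$ decreases to zero, $\sum\eta_m=\infty$, and $\eta_m\geq2^{-m-5}$ for large $m$. Set $\eta(x):=\eta_m$, where $m$ is the height of $\lfloor x\rfloor$. Then $\eta(x)\geq1/\log x$ for large $x$. We use the chain of Section \ref{sec:chain} with
\[ p_m:=\eta_m/\pi. \]
This is the proportion of the strip that is occupied by chambers of side $\eta_m$.

For $h\geq10$, divide the interval $[\frac12-2^{-h},\frac12-2^{-h-1}]$ into $\#\PP_h+1$ equal parts. Name the interior division points $\theta(h,\Delta)$, where $\Delta\in\PP_h$. Set $w_h:=e^{-h^3}$. By (P1), each $\theta(h,\Delta)$ is at distance at least $10w_h$ from all other such points, including those with a different $h$.

The \emph{center} $P(s)$ and the \emph{window} $W_s$ of a state $s=(m,h,\Delta)$ are defined by
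\begin{gather*}
\sigma(P(s))=m+\theta(h,\Delta),\\
W_s:=\{x:|\sigma(x)-\sigma(P(s))|<(2-2^{h-m})w_h\}.
\end{gather*}
Windows of height $m$ are at distance at least $6w_m$ from each other in the coordinate $\sigma$. For large $m$, the oscillation of $\sigma$ on a column meeting such a window is at most $\delta_m$, and $\delta_m=o(2^{-m}w_m)$. Thus a column far to the right meets at most one window. If it meets $W_s$, we say that the column and its boxes \emph{have state $s$}; in this case $\eta=\eta_m$ on the column.

Each chamber lies over a single column. We choose $k_0$ to be a large power of $4$, and define $P_R$ as follows.
\begin{enumerate}[(i)]
\item If the column has a fresh state, set $P_R:=e^{x_R/4}$.
\item If the column has an old state $s=(m,h,\Delta)$, assign to each conjugate pair of its chambers a cell $\Delta'$ as in Definition \ref{defn:chain}. There are at least $\ell$ pairs, where $\ell$ is the length of the column. So we can arrange that the proportion assigned to $\Delta'$ differs from $q_s(\Delta')$ by at most $1/\ell$. Set $P_R:=P((m,m,\Delta'))$.
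\item If the column has no state, let $P_R$ be the center of any state, subject to \eqref{eq:range} and to symmetry.
\end{enumerate}

We check that \eqref{eq:range} can be satisfied. If $x_R$ has height $m$, then by \eqref{eq:s1} and \eqref{eq:s2} it suffices that
\[ \delta_m\leq\sigma(P_R)-\sigma(x_R)\leq1-\delta_m. \]
In case (ii) we have $\theta(m,\Delta')\geq\theta(h,\Delta)+10w_h$, so the difference lies between $7w_h$ and $1/2$. In case (iii), fix two distinct numbers $\theta(h,\Delta)$ that belong to states. An interval of length $1-2\delta_m$ contains an integer translate of one of them when $m$ is large.

Let $f$, $v$ and $\Lambda$ be given by Theorem \ref{thm:modulus}.

\begin{lem}[Growth]\label{lem:growth}
The function $f$ has order $1/2$ and satisfies \eqref{eq:growth} with $N=1$.
\end{lem}
\begin{proof}
Let $x=\log r$ be large, of height $m$, so that $r<E_{m+2}$. For $y\geq1+\log x$ we have $\eta(y)\leq\eta_{m-1}\leq\eps(r)/2$. Theorem \ref{thm:modulus} (d) gives
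\[ \log\log M(r,f)\leq x/2+x\eps(r)/2+\log x+C. \]
As $\eps(r)\geq2^{-m-2}\geq1/\log x$, this implies \eqref{eq:growth}. Every function in $\B$ has order at least $1/2$.
\end{proof}

\subsection*{Orbits follow the chain}
The map $L_1\circ f\circ L_2$ is affinely conjugate to $L_2\circ L_1\circ f$. So we may assume that $g=\alpha f+\beta$. With $G$ as in Section \ref{sec:density}, we then have $\re G=v+O(1)$ wherever $v$ is large. We extend the chambers and the channel $2\pi i$-periodically.

\begin{lem}[One step]\label{lem:step}
Let $Q$ be a box with $x:=x(Q)$ sufficiently large.
\begin{enumerate}[(a)]
\item Suppose that $Q$ has state $s$. Then there are disjoint unions $Z(Q,y)$ of tiles of $Q$, one for each move $y$ from $s$, such that
\[ \sum_y\bigl|\dens(Z(Q,y),Q)-\operatorname{prob}(y)\bigr|\leq x^{-1/4}. \]
If $y$ leads to $s'$, then each tile in $Z(Q,y)$ is mapped onto a box with state $s'$. If $y$ is marked, then $|\re G/(\Lambda P(s'))-1|\leq1/10$ on $Z(Q,y)$.
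\item Suppose that $Q$ has no state. Then $Q$ is covered, up to a set of density $O(1/x)$, by tiles of two kinds. Those of the first kind lie in chambers and are mapped onto boxes $Q'$ that have a state, with $x(Q')\geq x$. Those of the second kind lie in the channel and are mapped onto boxes $Q'$ with $e^{x/4}\leq x(Q')\leq e^x$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $z\in Q$ \emph{regular} if it has distance at least $3/x$ from $\partial Q$, from the boundaries of the chambers, and from the circles $\{|\zeta-c_R|=\eta_R/100\}$. The total length of the chamber boundaries and circles is $O(\area Q)$. So the irregular points have density $O(1/x)$.

For regular $z$, Theorem \ref{thm:modulus} and \eqref{eq:range} give $\re G(z)\geq x^{10}$. The preimage of $Q(G(z))$ that contains $z$ thus has diameter $O(x^{-5})$. It is therefore a tile of $Q$, and crosses none of the above curves. We use these tiles.

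Suppose that $z$ lies in a chamber of type (ii) or (iii), with $P_R=P(s')$. Then $\sqrt{P_R}\leq\re G(z)\leq P_R^2$ by Theorem \ref{thm:modulus} (b) and \eqref{eq:range}. So $\re G(z)\in W_{s'}$ by \eqref{eq:s2}. If $z$ lies in the channel, then $e^{x/3}/2\leq\re G(z)\leq e^{3x/4}$ by Theorem \ref{thm:modulus} (a) and (d). This proves (b).

Now let $Q$ have state $s=(m,h,\Delta)$, and let $z$ lie in the channel or in a chamber of type (i). Put $s':=(m+1,h,\Delta)$. By \eqref{eq:s1},
\[ |\sigma(\re G(z))-\sigma(P(s'))|<(2-2^{h-m})w_h+2\delta_m\leq(2-2^{h-m-1})w_h. \]
Hence $\re G(z)\in W_{s'}$. We assign these tiles to the move from $s$ to $s'$.

If $s$ is old, we assign a tile in a chamber to one of the two moves leading to the fresh state chosen in (ii). We take the marked move if the tile lies in $D(c_R,\eta_R/100)$, and the unmarked move otherwise. This disk occupies the proportion $\kappa$ of $R$, and the chambers occupy the proportion $p_m$ of $Q$. By (P1), the sum in (a) is $O(1/x+e^{9m^2}/\sqrt x)$, which is less than $x^{-1/4}$ since $x\geq E_m$. The claim about marked moves follows from Theorem \ref{thm:modulus} (c).
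\end{proof}

We say that an orbit $(z_n)$ of $G$ \emph{follows} the path $(\gamma_n)_{n\geq n_0}$ if $z_n\in Z(Q(z_n),\gamma_n)$ for all $n\geq n_0$. In this case $\re z_n\to\infty$. A point $w\in I(g)$ follows a path if the orbit $(z_n(w))$ does. This path is unique up to initial segments.

\begin{lem}[Comparison with the chain]\label{lem:compare}
Let $n\geq0$, and choose $z_n$ uniformly in a box $Q$. In the following, $o(1)$ refers to $x(Q)\to\infty$ and is uniform in $n$.
\begin{enumerate}[(a)]
\item Suppose that $Q$ has state $s$. For every Borel set of paths, the probability that the orbit follows a path in this set from time $n$ on differs by $o(1)$ from the probability of the set for the chain started from $s$ at time $n$.
\item Let $\NN$ be a Borel set of paths whose indicator is a tail function, and which is null for every initial state and time. For any $Q$, the orbit follows a path outside $\NN$ with probability $1-o(1)$.
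\end{enumerate}
\end{lem}
\begin{proof}
In (a), record the successive moves, and stop the process if the orbit fails to lie in one of the sets $Z(\cdot,\cdot)$. Condition on the tiles visited in the first $j$ steps, and let $Q_j$ be the box reached. By Lemmas \ref{lem:uniform} and \ref{lem:step}, the law of the next move is within $O(x(Q_j)^{-1/4})$ of that for the chain, in total variation. If $s$ has height $m$, then $x(Q_j)\geq E_{m+\lfloor j/2\rfloor}$. The errors thus sum to $o(1)$, and coupling the two processes step by step proves (a).

This also proves (b) when $Q$ has a state. Otherwise, let $m$ be the height of $x(Q)$. Follow the orbit through the tiles of Lemma \ref{lem:step} (b) until it reaches a box with a state, or misses these tiles. If neither has happened after $j$ steps, the current box $Q_j$ satisfies $x(Q_j)\geq x(Q)^{2^j}$, and $x(Q_j)$ has height at most $m+j$. The chambers occupy at least the proportion $p_{m+j+1}$ of $Q_j$.

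By Lemma \ref{lem:uniform}, the conditional probability of missing the tiles at this step is $O(x(Q_j)^{-1})$. That of continuing through a tile of the second kind is at most
\[ 1-p_{m+j+1}+O(x(Q_j)^{-1/2}). \]
Since $\sum p_m=\infty$, the orbit continues forever with probability zero. So it reaches a box with a state, to the right of $Q$, with probability $1-o(1)$. Its position in that box is nearly uniform by Lemma \ref{lem:uniform}, and we are back in the first case.
\end{proof}

\begin{cor}[Typical escaping points]\label{cor:typical}
The set $I(g)$ has positive area. If $\NN$ is as in Lemma \ref{lem:compare}, then almost every $w\in I(g)$ follows a path outside $\NN$.
\end{cor}
\begin{proof}
The first claim follows from Lemma \ref{lem:compare} (b) with $\NN=\emptyset$. Let $A$ be the set of $w\in I(g)$ that do not follow a path outside $\NN$. If $g^n(w)=g^n(w')$, then $z_k(w)=z_k(w')$ for all large $k$, so $A$ is a tail set. By Lemma \ref{lem:compare} (b), $\dens(A_n,Q)\to0$ as $x(Q)\to\infty$, uniformly in $n$. Lemma \ref{lem:density} now shows that $1_A=0$ almost everywhere.
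\end{proof}

\subsection*{Proof of Theorems \ref{thm:main} and \ref{thm:threshold} (b)}
Let $\Pi(w)$ be the label of the path followed by $w$, when this exists. By Proposition \ref{prop:chain} (a) and Corollary \ref{cor:typical}, $\Pi$ is defined almost everywhere on $I(g)$. The path of $g(w)$ is that of $w$ with the indices lowered by one. Hence the domain of $\Pi$ is invariant, and $\Pi\circ g=T\circ\Pi$.

If $\mu(B)=0$, let $\NN$ be the set of paths with label in $B$. The same two results show that $\Pi^{-1}(B)$ is null. If $\mu(B)>0$, take a fresh state of large height from Proposition \ref{prop:chain} (b), and a box $Q$ with this state. By Lemma \ref{lem:compare} (a) with $n=0$, the set $\Pi^{-1}(B)\cap\exp(Q)$ has positive area.

Let $A$ be a tail set, with densities $a_n$ as in Lemma \ref{lem:density}. Define a tail function by
\[ \chi(\gamma):=\limsup_{n\to\infty,\ \gamma_n\text{ marked}}a_{n+1}\bigl(\Lambda P(s_{n+1})\bigr), \]
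with $\chi(\gamma):=0$ if there are only finitely many marked moves. Almost every $w\in I(g)$ follows a path $\gamma$ with infinitely many marked moves. At these moves,
\[ |\re z_{n+1}(w)/(\Lambda P(s_{n+1}))-1|\leq1/10 \]
by Lemma \ref{lem:step}. So $\chi(\gamma)=1_A(w)$ for almost every $w$, by Lemma \ref{lem:density}. Let $b$ be given by Proposition \ref{prop:chain} (c), and apply Corollary \ref{cor:typical} to the set of paths whose label $\xi$ has $b(\xi)\neq\chi(\gamma)$. We obtain $1_A=b\circ\Pi$ almost everywhere. Thus $T$ is the tail factor of $g$ on $I(g)$.

It remains to find $g_1$ and $g_2$. Since $I(g)$ has positive area, Bock's alternative (I) fails for all our functions $g$, and (II) holds. For small $\alpha\neq0$, the function $g_1:=\alpha f$ is of disjoint type. Its singular orbits lie in a compact subset of the Fatou set, so almost every point of $J(g_1)$ escapes.

To construct $g_2$, note that $f$ tends to $\infty$ uniformly outside every sector about the negative real axis. This follows from Theorem \ref{thm:modulus} (a), since $\eta(x)\to0$. Fix a small $\delta>0$ and let $r$ be large. The disk $D(-r,\delta r)$ contains a point within $o(r)$ of its center at which $|f|\leq1$. So it contains a point at which $|f|<1/2$: otherwise Harnack's inequality for $\log|2f|$ would bound $f$ on $D(-r,\delta r/2)$.

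Thus there are points $\zeta_r=-r+o(r)$ with $|f(\zeta_r)|<1/2$. Let $\psi_r$ be the branch of $f^{-1}$ on the unit disk with $\psi_r(f(\zeta_r))=\zeta_r$. The distance from $\zeta_r$ to $\{|f|\geq1\}$ is $o(r)$. By Koebe's theorem,
\[ \psi_r(p)=-r+o(r)\quad\text{and}\quad\psi_r'(p)=o(r)\qquad\text{uniformly for }|p|\leq1/2. \]
Let $L_p$ be the affine map with $L_p(1)=\psi_r(p)$ and $L_p(-1)=\psi_{3r}(p)$. The holomorphic function
\[ p\mapsto L_p^{-1}(\psi_{2r}(p))=\frac{2\psi_{2r}(p)-\psi_r(p)-\psi_{3r}(p)}{\psi_r(p)-\psi_{3r}(p)} \]
tends to zero uniformly on $\{|p|\leq1/2\}$. For large $r$ it has a fixed point $p$ there, by Rouch\'e's theorem. Then $g_2:=f\circ L_p$ satisfies $g_2(\pm1)=g_2(p)=p$, and
\[ |g_2'(p)|=(r+o(r))/|\psi_{2r}'(p)|>1. \]

So both singular values are mapped to a repelling fixed point, and $J(g_2)=\C$ by the classification of Fatou components for functions with finitely many singular values \cite{EL}. By (II), almost every orbit has no finite accumulation points other than $\pm1$ and $p$. If such an orbit does not escape, it accumulates at $p$. It must then land on $p$, since otherwise it would visit a fixed small annulus around $p$ infinitely often. Only countably many points land on $p$, so almost every point escapes. Together with Lemma \ref{lem:growth}, this completes the proof. \qed

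\section{Ergodicity and non-ergodicity}\label{sec:further}

\begin{prop}[Reading off the dynamics]\label{prop:read}
Suppose that $T$ is the tail factor of $g$ on $I(g)$. Then, modulo null sets, $\Pi^{-1}$ is a bijection between the invariant sets of $T$ and those of $g$ in $I(g)$. The function $g$ is exact on $I(g)$ if and only if $\mu$ is a point mass. There is a wandering set of positive area in $I(g)$ if and only if $T$ has a wandering set of positive measure.
\end{prop}
\begin{proof}
The first two claims follow from Definition \ref{defn:tail}, since invariant sets are tail sets and $g^{-1}(\Pi^{-1}(B))=\Pi^{-1}(T^{-1}B)$. If $B$ is wandering for $T$, then $\Pi^{-1}(B)$ is wandering for $g$.

Conversely, let $W\subset I(g)$ be wandering, of positive area. Then $A:=\bigcup_ng^{-n}(g^n(W))$ is a tail set, and $A\cap g^{-k}(A)=\emptyset$ for all $k\geq1$. Writing $A=\Pi^{-1}(B)$ modulo null sets, we have $\mu(B)>0$ and $\mu(B\cap T^{-k}B)=0$ for $k\geq1$. After removing a null set, $B$ is wandering.
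\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Apply Theorem \ref{thm:main} and Proposition \ref{prop:read} with $X$ a single point.
\end{proof}

Taking $T$ to be the identity on a finite or countable set gives any prescribed finite or countable number of ergodic components. Taking the shift on $\Z$ gives a function that is ergodic on its escaping set and has a wandering set of positive area.

Finally we turn to slowly growing functions. The first half of the following proof is essentially that of \cite[Theorem 1.1]{AB}.

\begin{proof}[Proof of Theorem \ref{thm:threshold} (a)]
Let $\psi(t)$ be the measure of the set of $y\in[0,2\pi]$ with $\log|f(te^{iy})|\geq t^{1/4}$. By \cite[Theorem 1.2]{AB}, applied to each tract and combined with the Cauchy--Schwarz inequality as in \cite[Section 3]{AB}, there are $r_1$ and $C$ such that
\[ \log\log M(r,f)\geq N\pi\int_{r_1}^{r/2}\frac{dt}{t\psi(t)}-C\qquad(r\geq2r_1). \]
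Since $1/\psi\geq1/(2\pi)+(2\pi-\psi)/(4\pi^2)$, condition \eqref{eq:growth} gives
\[ \int_{\log r_1}^{x}(2\pi-\psi(e^s))\,ds\leq C(x\eps(e^x)+1) \]
for large $x$.

Let $G$ be associated to $f$ as in Section \ref{sec:density}, and use the coarse grid. Let $Q$ be a box, with $x=x(Q)$ large. By the last estimate, $\log|f(e^z)|\geq e^{x/4}$ on $Q$ outside a set of density $O(\eps(e^x)+1/x)$. Preimages of boxes have bounded diameter. Hence, outside a set of density $O(\eps(e^x)+1/x)$, the box $Q$ is covered by tiles that are mapped onto boxes $Q'$ with $x(Q')\geq e^{x/8}$.

Start in a box $Q_0$ with $x(Q_0)$ of large height $m$. After $n$ steps through such tiles, the current box has $x(Q_n)\geq E_{m+n-1}$ by \eqref{eq:s1}. By Lemma \ref{lem:uniform}, the proportion of $Q_0$ whose orbit ever misses these tiles is at most
\[ C\sum_{n\geq0}\bigl(\eps(E_{m+n})+1/E_{m+n-1}\bigr), \]
which is less than $1$ for large $m$. For each remaining point $z$, the numbers $x_n:=\re G^n(z)$ satisfy $e^{x_n/K}\leq x_{n+1}\leq e^{Kx_n}$, with $K$ depending only on $f$. (The upper bound comes from \eqref{eq:growth}.) By \eqref{eq:s1}, the limit
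\[ \Theta(w):=\lim_{n\to\infty}\bigl(\sigma(\log|f^n(w)|)-n\bigr) \]
exists at $w=e^z$, and differs from $\sigma(x(Q_0))$ by $o(1)$ as $m\to\infty$.

The set where $\Theta$ exists and is finite is an invariant subset of $I(f)$, and $\Theta\circ f=\Theta+1$ on it. So the sets $\{k\leq\Theta<k+1\}$, $k\in\Z$, are wandering, and one of them has positive area. The values $\sigma(x(Q_0))$ tend to infinity with gaps tending to zero. Hence, for every non-empty open arc of $\R/\Z$, the invariant set on which $\Theta\bmod1$ lies in this arc has positive area. Taking infinitely many disjoint arcs completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} describes the tail of the dynamics only. It does not classify these functions up to measurable conjugacy.
\end{remark}

\end{document}
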